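\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Pointwise joint ergodicity of sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that exponential sum estimates, even of essentially optimal strength, do not imply pointwise convergence of multiple ergodic averages. We construct two integer sequences whose joint exponential sums match those of random points of a square up to $O(N^{1/2}\log^3N)$. They are jointly ergodic in the mean and good for the linear pointwise ergodic theorem in $L^p$ for all $p>1$, yet their double averages diverge almost everywhere on a mixing system. In the positive direction, we prove that logarithmic versions of the two conditions in the joint ergodicity criterion of Frantzikinakis reduce pointwise joint ergodicity to the case of one sequence. We also answer his question about pointwise convergence on nilsystems.
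\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $a_1,\ldots,a_\ell\colon\N\to\Z$ be sequences and $(X,\mu,T)$ be an ergodic system. We study the averages
\begin{equation}\label{E:avg}
\E_{n\in[N]}\,T^{a_1(n)}f_1\cdots T^{a_\ell(n)}f_\ell,\qquad f_1,\ldots,f_\ell\in L^\infty(\mu).
\end{equation}

\begin{definition}
The sequences are \emph{jointly ergodic} for the system if all averages \eqref{E:avg} tend to $\prod_i\int f_i\,d\mu$ in $L^2(\mu)$. They are \emph{pointwise jointly ergodic} for the system if this convergence holds almost everywhere. When $\ell=1$ we drop the word ``jointly''.
\end{definition}

Frantzikinakis \cite[Theorem~1.1]{Fr} characterized joint ergodicity by two conditions. The sequences must be \emph{good for seminorm estimates}, meaning that a Host--Kra seminorm controls \eqref{E:avg}. They must also be \emph{good for equidistribution}, which, when required for all systems, means that
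\[
\E_{n\in[N]}\,e(a_1(n)t_1+\cdots+a_\ell(n)t_\ell)\to0\quad\text{for all }(t_1,\ldots,t_\ell)\in\T^\ell\setminus\{0\}.
\]
This criterion and its extension to commuting transformations \cite{FK} underlie much recent work on mean convergence; see the survey \cite{Ku}.

Three questions about pointwise convergence arise in \cite{Fr}. Do quantitative forms of the two conditions give a pointwise criterion (remarks after Theorem~1.1 there)? Is a sufficiently strong form of equidistribution enough on its own (see the remark after Problem~1)? Does equidistribution suffice for continuous functions on nilsystems (discussion after Corollary~1.4)?

There were reasons to expect a positive answer to the second question. For $\ell=1$, the passage from exponential sum estimates to pointwise convergence has been standard since the work of Bourgain \cite{Bo88}; see also \cite{BKQW}. For $\ell\geq2$, pointwise convergence is known for two linear iterates \cite{Bo90} and for polynomials of distinct degrees \cite{KMT,KMPWW}. Recent preprints show that mixing transformations are mixing of all orders \cite{OA1} and satisfy the pointwise theorem along $n,2n,\ldots,\ell n$ \cite{OA2}.

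Our main result, Theorem~\ref{T:main}, is that the answer is negative. It remains negative when we assume square-root cancellation, both conditions of \cite{Fr}, the linear pointwise theorem, and mixing of the system, all at once. Theorem~\ref{T:criterion} gives a positive answer to the first question, and Proposition~\ref{P:nil} gives a negative answer to the third.

\subsection{Definitions and notation}
A \emph{system} is an invertible measure preserving transformation $T$ of a probability space $(X,\mu)$, and $Tf:=f\circ T$. We write $[N]:=\{1,\ldots,N\}$ and $e(t):=e^{2\pi it}$, and $\norm{t}$ is the distance from $t$ to $\Z$. The symbol $\E$ denotes an average or an expectation. We let
\[
\kappa_M(t):=\E_{m\in[M]}\,e(mt),
\]
and $n^*$ is the largest power of $2$ not exceeding $n$.

Let $G=\Z/M\Z$, $F\colon G\to\C$, and $h\in G^r$. With $\CC$ denoting complex conjugation and $|h|:=h_1+\cdots+h_r$, we put
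\[
\Delta_hF(x):=\prod_{\epsilon\in\{0,1\}^r}\CC^{|\epsilon|}F(x+\epsilon\cdot h),\qquad
\norm{F}_{U^r(G)}^{2^r}:=\E_{x\in G,\,h\in G^r}\,\Delta_hF(x).
\]

\subsection{Divergence in the presence of square-root cancellation}

\begin{theorem}\label{T:main}
There exist $a_1,a_2\colon\N\to\Z$, with $|a_i(n)|\leq2n$, that have the following properties.
\begin{enumerate}[(i)]
\item Uniformly for $N\geq2$ and $t_1,t_2\in\T$,
\[
\sum_{n=1}^Ne(a_1(n)t_1+a_2(n)t_2)=\sum_{n=1}^N\kappa_{n^*}(t_1)\kappa_{n^*}(t_2)+O(N^{1/2}\log^3N).
\]
\item The sequences $a_1,a_2$ are jointly ergodic for every ergodic system.
\item For all commuting invertible measure preserving transformations $T_1,T_2$ and all $f\in L^p$, $p>1$, the averages $\E_{n\in[N]}\,T_1^{a_1(n)}T_2^{a_2(n)}f$ converge almost everywhere to the conditional expectation of $f$ on the jointly invariant sets.
\item There exist a mixing system $(X,\mu,T)$ and $f\colon X\to\{-1,1\}$, with $\int f\,d\mu=0$, such that the averages
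\[
\E_{n\in[N]}\,f(T^{a_1(n)}x)\,f(T^{a_2(n)}x)
\]
diverge for almost every $x\in X$.
\end{enumerate}
\end{theorem}

\begin{remarks}
$\bullet$ The main term in (i) comes from the model in which the $n$-th pair is spread uniformly over $[n^*]^2$. For this model the double averages converge almost everywhere, by Birkhoff's theorem. By Parseval's identity, the error term in (i) is best possible up to the logarithmic factor.

$\bullet$ By \cite{OA1}, the system in (iv) is mixing of all orders. Our proof does not use this.
\end{remarks}

\subsection{A pointwise criterion for general sequences}
We call integers $M_1\leq\cdots\leq M_\ell$, depending on $N$, \emph{scales} for $a_1,\ldots,a_\ell$ if $M_i\geq4\max_{n\in[N]}|a_i(n)|$ and $M_1/(\log N)^A\to\infty$ for every $A$. For $m\in[\ell]$, functions $f_0,\ldots,f_m$ on $G_m:=\Z/M_m\Z$, and $t=(t_{m+1},\ldots,t_\ell)\in\T^{\ell-m}$, let
\begin{equation}\label{E:Lambda}
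\Lambda_m(f_0,\ldots,f_m;t):=\E_{x\in G_m}\E_{n\in[N]}\,f_0(x)\prod_{i=1}^mf_i(x+a_i(n))\cdot e\Big(\sum_{i>m}a_i(n)t_i\Big).
\end{equation}

\begin{definition}
Relative to given scales, the sequences $a_1,\ldots,a_\ell$ are
\begin{enumerate}[(i)]
\item \emph{logarithmically good for seminorm estimates} if there is $s\geq2$ such that for every $A$ there is $B$ with the following property: for all large $N$, all $m$ and $t$, and all $f_0,\ldots,f_m$ bounded by $1$,
\[
|\Lambda_m(f_0,\ldots,f_m;t)|\geq(\log N)^{-A}\implies\norm{f_m}_{U^s(G_m)}\geq(\log N)^{-B};
\]
\item \emph{logarithmically good for equidistribution} if for every $A$ there is $B$ such that, for all large $N$ and all $t_1,\ldots,t_\ell\in\T$,
\[
\Big|\E_{n\in[N]}\,e\Big(\sum_{i=1}^\ell a_i(n)t_i\Big)\Big|\geq(\log N)^{-A}\implies\norm{t_i}\leq\frac{(\log N)^B}{M_i}\quad\text{for all }i\in[\ell].
\]
\end{enumerate}
\end{definition}

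\begin{theorem}\label{T:criterion}
Suppose that, for some choice of scales, $a_1,\ldots,a_\ell$ are logarithmically good for seminorm estimates and for equidistribution. Then for every ergodic system the following are equivalent:
\begin{enumerate}[(i)]
\item The sequences $a_1,\ldots,a_\ell$ are pointwise jointly ergodic for the system.
\item Each $a_i$ is pointwise ergodic for the system.
\end{enumerate}
\end{theorem}

\begin{remarks}
$\bullet$ The quantitative seminorm hypothesis cannot be replaced by the qualitative one of \cite{Fr}. Indeed, $\E_{n\in[N]}|\kappa_{n^*}(t)|=O(\log N/(N\norm{t}))$, so the sequences of Theorem~\ref{T:main} are logarithmically good for equidistribution with $M_1=M_2=8N$. They are good for seminorm estimates by part (ii) of that theorem, and each is pointwise ergodic by part (iii).

$\bullet$ Condition (ii) is automatic if, for some $c_i>0$ and $c\in(0,1]$, we have $a_i(n)=O(n^{c_i})$ and $\E_{n\in[N]}e(a_i(n)t)=O((N^{c_i}\norm{t})^{-c}+N^{-c})$. In this case the difference between this average and $\kappa_{\lceil N^{c_i}\rceil}(t)$ is square summable along every lacunary sequence, uniformly in $t$. The spectral theorem then reduces (ii) to Birkhoff's theorem.

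$\bullet$ The proof adapts the degree lowering method of Peluse and Prendiville \cite{PP}, organized as in \cite{Fr}. That method was first used for pointwise convergence in \cite{KMT}. We do not verify the hypotheses for particular families of sequences here.
\end{remarks}

\subsection{Nilsystems}
The third question has a simple answer, already for $\ell=1$.

\begin{proposition}\label{P:nil}
There exist $a\colon\N\to\N$ that is good for equidistribution, an ergodic $2$-step nilsystem $(X,\mu,T)$, and $f\in C(X)$ with $\int f\,d\mu=0$, such that
\[
\limsup_{N\to\infty}|\E_{n\in[N]}\,f(T^{a(n)}x)|\geq1/2\quad\text{for every }x\in X.
\]
\end{proposition}

\subsection{Open problems}
Our results do not settle \cite[Problem~1]{Fr}, which concerns mean convergence. Our construction also does not address the following question.

\begin{problem}
Are sequences that satisfy Theorem~\ref{T:main}(i) pointwise jointly ergodic for every ergodic distal system?
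\end{problem}

\section{Divergence in the presence of square-root cancellation}

\subsection{Proof strategy}
Let $\zeta$ generate the multiplicative group of a finite field $\F_q$. The solutions $(a,b)$ of $\zeta^a+\zeta^b=w$ have small exponential sums, because these are Jacobi sums. On the other hand, every solution gives a linear relation between shifts of the sequence $u_n=\Tr(z\zeta^n)$:
\begin{equation}\label{E:shiftadd}
u_{a+m}+u_{b+m}=\Tr(zw\zeta^m),\qquad m\in\Z.
\end{equation}
This is the shift-and-add property of shift register sequences \cite{Go}, a finite relative of Ledrappier's example \cite{Le}. If $z$ is random, then with a small probability $\eta$, independent of $q$, the right side takes prescribed values for all small $m$. On this event the behavior of $u$ near $a$ determines its behavior near $b$, for all solutions at once.

We exploit this in two ways. First, $u$ is locally a sequence of independent variables, so a local function of $u$ can imitate a given process. This lets us insert the relation at a large scale while barely changing what was built at smaller scales. Second, one field serves many consecutive dyadic blocks. Using a different $w$ in each block gives many more than $1/\eta$ independent events, so one of them is very likely to occur. This step recalls the divergence of moving averages \cite{BJR}, but the exponential sums do not detect the motion.

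To obtain mean convergence in all systems, we build our sequences from runs $(a+h,b-h)$, $h\in[H]$, with $H$ slowly increasing. Accordingly, we arrange that the process near $b$ is the mirror image of the process near $a$.

\subsection{The key proposition}
Let $X:=\{-1,1\}^\Z$ and let $T$ be the shift. A probability measure on $X$ is \emph{admissible} if it is $T$-invariant, mixing, and invariant under $(x_n)\mapsto(x_{-n})$ and $(x_n)\mapsto(-x_n)$. For a $T$-invariant $\mu$, let $\mu^W$ be the law of $x|_{[W]}$ and $\mu^{W,n}$ be the law of $(x|_{[W]},x|_{n+[W]})$. Distances between laws are always in total variation.

\begin{proposition}\label{P:key}
Let $\mu$ be admissible, $W,H\in\N$, and $\varepsilon\in(0,1)$. Then there exist $J,C\in\N$ with the following property. For every large enough $j_0$, there are an admissible $\mu'$ and non-empty sets $S_j\subset[2^j]^2$, $j_0\leq j<j_0+2J$, such that:
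\begin{enumerate}[(a)]
\item For every $n\geq0$, the laws $\mu^{W,n}$ and $(\mu')^{W,n}$ are $\varepsilon$-close.
\item For all these $j$ and all $t_1,t_2\in\T$,
\[
|\E_{(a,b)\in S_j}\,e(at_1+bt_2)-\kappa_{2^j}(t_1)\kappa_{2^j}(t_2)|\leq Cj^22^{-j/2}.
\]
\item For any probability measures $\nu_j$ on $S_j$, we have
\[
\mu'\Big\{x\colon\max_j\,\E_{(a,b)\sim\nu_j}\E_{h\in[H]}\,x_{a+h}x_{b-h}\geq1-\varepsilon\Big\}\geq1-\varepsilon.
\]
\end{enumerate}
\end{proposition}

Approximation that is uniform in $n$, as in (a), is the standard way to preserve mixing in a limit; compare \cite{Ti}. We prove the proposition in Steps~1--4. We work with a parameter $\delta\in(0,1/2)$ and obtain (a) and (c) with $O(\delta)$ in place of $\varepsilon$. These implied constants are absolute, so it suffices to take for $\delta$ a small multiple of $\varepsilon$.

\subsection{Step 1} (Construction of $\mu'$)
Since $\mu$ is mixing, there is $n_0\geq W$ such that $\mu^{W,n}$ is $\delta$-close to $\mu^W\times\mu^W$ for all $n\geq n_0$. Fix an integer $R\geq(n_0+H)/\delta^3$.

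Next, choose a prime $p\geq9R^3$ and an even function $\gamma\colon\F_p\to\{-1,1\}$ such that, for $\theta$ uniform in $\F_p$,
\begin{equation}\label{E:table}
\text{the law of }(\gamma(\theta+k))_{|k|\leq R}\text{ is $\delta$-close to }\mu^{2R+1}.
\end{equation}
To do so, take a generic point $x$ of $\mu$ and let $\gamma(k):=x_{|k|}$ for $|k|<p/2$. As $\mu$ is invariant under reflection, \eqref{E:table} holds for all large $p$. Let
\[
d:=4R+1,\qquad\eta:=p^{-2d},\qquad J:=\lceil1/(\eta\delta)\rceil.
\]
None of these choices depends on $j_0$. Given $j_0$, let
\[
L:=2^{j_0+2J},\qquad K:=\lceil L/\delta^2\rceil,
\]
and let $q=p^r$ be the least power of $p$ with $q\geq4pK$. We assume that $j_0$ is so large that $L\geq R$ and $r\geq2Jd$.

Let $\zeta$ generate $\F_q^*$ and let $\Tr\colon\F_q\to\F_p$ be the trace. We use three elementary facts. Any $r$ consecutive powers of $\zeta$ are linearly independent over $\F_p$. So are $\zeta^m,\zeta^{m'}$ if $0<|m-m'|<(q-1)/(p-1)$. Finally, if $z$ is uniform in $\F_q$, then $\xi\mapsto\Tr(z\xi)$ is a uniformly distributed $\F_p$-linear functional on $\F_q$.

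Let $z,z'$ be independent and uniform in $\F_q$, and let
\[
u_n:=\Tr(z\zeta^n),\qquad v_n:=\Tr(z'\zeta^n),\qquad n\in\Z.
\]
The \emph{marker} $\tau(n)$ is the least $m\in[n-R,n+R]$ at which $\norm{u_m/p}$ attains its minimum over this interval. Define
\begin{equation}\label{E:y}
y_n:=\gamma\big(v_{\tau(n)}+n-\tau(n)\big).
\end{equation}
This process is stationary, since multiplying $z,z'$ by $\zeta$ shifts it. We call an interval \emph{stable} if $\tau$ is constant on it. This property depends only on $z$.

\begin{lemma}\label{L:stable}
An interval $I$ with $1\leq|I|\leq R$ is stable with probability at least $1-2|I|/R$.
\end{lemma}

\begin{proof}
The set $U:=I+[-R,R]$ has between $2R$ and $3R$ elements, so the $u_m$, $m\in U$, are independent and uniform. Two of the values $\norm{u_m/p}$ coincide with probability at most $9R^2/p\leq1/R$. Conditionally on there being no coincidence, the position of the minimum is uniform in $U$. The interval $I$ is stable if this position is within distance $R$ of every point of $I$, and this excludes fewer than $2|I|$ positions.
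\end{proof}

Let $\tilde y_n:=\sigma y_{\rho n}$, where $\sigma,\rho$ are uniform signs, independent of each other and of $z,z'$. Cut $\Z$ between $n$ and $n+1$ with probability $\delta/L$, independently for all $n$. On each resulting piece, let $x$ agree with its own independent copy of $\tilde y$. We define $\mu'$ to be the law of $x$.

The measure $\mu'$ is stationary and has both required symmetries. Conditionally on a cut occurring between two disjoint intervals, the restrictions of $x$ to them are independent and have their unconditional laws. Such a cut has probability tending to $1$ as the intervals move apart. So $\mu'$ is mixing, and hence admissible.

\subsection{Step 2} (Proof of (a))
Let $I_1:=[W]$ and $I_2:=n+[W]$. We first claim that for $0\leq n\leq K$ the law of $(y|_{I_1},y|_{I_2})$ is $O(\delta)$-close to $\mu^{W,n}$.

By Lemma~\ref{L:stable}, the intervals $I_1$, $I_2$, and $[2n_0]$ are all stable with probability $1-O(\delta)$. Condition on such a $z$, and let $m_1,m_2$ be the markers of $I_1,I_2$.

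If $m_1=m_2$, then both intervals lie in $[m_1-R,m_1+R]$. Since $v_{m_1}$ is uniform, \eqref{E:table} shows that the conditional law is $\delta$-close to $\mu^{W,n}$.

If $m_1\neq m_2$, then $n\geq n_0$, because $[2n_0]$ is stable. Moreover,
\[
|m_1-m_2|\leq K+2R<4K\leq(q-1)/(p-1),
\]
so $v_{m_1},v_{m_2}$ are independent and uniform. By \eqref{E:table}, the conditional law is $2\delta$-close to $\mu^W\times\mu^W$, and thus $3\delta$-close to $\mu^{W,n}$. This proves the claim. By the symmetries of $\mu$, it also holds for $\tilde y$.

Now let $n\geq0$ be arbitrary. Each of the following events has probability $O(\delta)$:
\begin{itemize}
\item a cut falls inside $I_1$ or inside $I_2$;
\item $n<n_0$ and a cut separates $I_1$ from $I_2$;
\item $n>K$ and $I_1,I_2$ lie in the same piece.
\end{itemize}
For the last one we use $(1-\delta/L)^K\leq e^{-1/\delta}\leq\delta$. Condition on cuts for which none of these events occurs. If $I_1,I_2$ lie in the same piece, then $n\leq K$ and the claim applies. Otherwise $n\geq n_0$, and $x|_{I_1},x|_{I_2}$ are independent with laws $O(\delta)$-close to $\mu^W$. In both cases the conditional law is $O(\delta)$-close to $\mu^{W,n}$, which gives (a).

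\subsection{Step 3} (The sets $S_j$ and proof of (b))
Let $V$ be the $\F_p$-span of the $\zeta^m$ with $|m|\leq2R$; it has dimension $d$. For $j=j_0+i$, $0\leq i<2J$, let $\rho_j:=(-1)^i$, $w_j:=\zeta^{id}$, and
\[
S_j:=\big\{(a,b)\in[2^j]^2\colon\zeta^{\rho_ja}+\zeta^{\rho_jb}=w_j\ \text{ and }\ \zeta^{\rho_ja}V\cap w_jV=\{0\}\big\}.
\]
In this step, implied constants may depend on $p,R,J,\delta$, but not on $j_0$. Write $M:=2^j$ and $Q:=q-1$, so that $M\leq Q=O(M)$.

Let $\Gamma\subset(\Z/Q\Z)^2$ be the set of all solutions of $\zeta^{\rho_ja}+\zeta^{\rho_jb}=w_j$. It has $q-2$ elements. For $(k,l)\neq(0,0)$ in $(\Z/Q\Z)^2$, we have
\[
\sum_{(a,b)\in\Gamma}e\Big(-\frac{ka+lb}{Q}\Big)=\sum_{\xi\neq0,w_j}\chi(\xi)\chi'(w_j-\xi)
\]
for multiplicative characters $\chi,\chi'$ that are not both trivial. This Jacobi sum has modulus $\sqrt q$ if $\chi,\chi',\chi\chi'$ are all non-trivial, and modulus $1$ otherwise \cite[Chapter~5]{LN}. We expand ${\bf 1}_\Gamma$ in its Fourier series and use the bound
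\[
\frac1Q\sum_{k\in\Z/Q\Z}M\,|\kappa_M(t+k/Q)|=O(\log Q),\qquad t\in\T.
\]
This gives
\begin{equation}\label{E:completion}
\sum_{(a,b)\in[M]^2}{\bf 1}_\Gamma(a,b)\,e(at_1+bt_2)=\frac{(q-2)M^2}{Q^2}\,\kappa_M(t_1)\kappa_M(t_2)+O(M^{1/2}\log^2M).
\end{equation}

The second condition in the definition of $S_j$ fails only if $\zeta^{\rho_ja}/w_j$ is a ratio of two non-zero elements of $V$. This happens for at most $|V|^2=O(1)$ values of $a\in[M]$, and $a$ determines $b$. So \eqref{E:completion} also holds for the sum over $S_j$. The coefficient of the main term is comparable to $M$, and the case $t_1=t_2=0$ gives $|S_j|$. For large $j_0$ we conclude that $S_j$ is non-empty and, on dividing by $|S_j|$, that (b) holds.

\subsection{Step 4} (Proof of (c))
Let $E_j$ be the event that
\[
\Tr(zw_j\zeta^m)=0\quad\text{and}\quad\Tr(z'w_j\zeta^m)=2m\qquad\text{for all }|m|\leq2R.
\]
As $j$ and $m$ vary, the elements $w_j\zeta^m$ run through $2Jd\leq r$ consecutive powers of $\zeta$. Hence the events $E_j$ are independent and each has probability $\eta$.

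\begin{lemma}\label{L:mirror}
Suppose that $E_j$ occurs, that $a,b\in\Z$ satisfy $\zeta^a+\zeta^b=w_j$, and that $a+[-H,H]$ is stable. Then $y_{a+h}=y_{b-h}$ for all $|h|\leq H$.
\end{lemma}

\begin{proof}
By \eqref{E:shiftadd} and its analogue for $v$, we have
\[
u_{b+m}=-u_{a+m},\qquad v_{a+m}+v_{b+m}=2m,\qquad|m|\leq2R.
\]
Let $a+m$, where $|m|\leq R$, be the marker of $a+[-H,H]$. Markers are unaffected by changing the sign of $u$, and $H\leq R$. So the first identity shows that $\tau$ equals $b+m$ throughout $b+[-H,H]$. By \eqref{E:y},
\[
y_{a+h}=\gamma(v_{a+m}+h-m),\qquad y_{b-h}=\gamma(v_{b+m}-h-m).
\]
The two arguments add up to $0$, and $\gamma$ is even.
\end{proof}

Consider the random variable
\[
\beta_j:=\nu_j\{(a,b)\colon\rho_ja+[-H,H]\text{ is not stable}\}.
\]
Stability of $\rho_ja+[-H,H]$ depends only on the restriction of $\xi\mapsto\Tr(z\xi)$ to $\zeta^{\rho_ja}V$. The event $E_j$ depends only on the restriction of this functional to $w_jV$ and on $z'$. For $(a,b)\in S_j$ the two subspaces intersect trivially, so the two events are independent. Lemma~\ref{L:stable} and Markov's inequality give
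\[
\PP(E_j\cap\{\beta_j>\delta\})\leq\frac\eta\delta\cdot\frac{6H}R\leq6\eta\delta^2.
\]
Since $2J\leq4/(\eta\delta)$, the sum of these probabilities over $j$ is at most $24\delta$.

Whatever the value of $\rho$, there are $J$ indices with $\rho_j=\rho$, and the probability that none of the corresponding $E_j$ occurs is $(1-\eta)^J\leq\delta$. So with probability $1-O(\delta)$ there is $j$ such that $\rho_j=\rho$, the event $E_j$ occurs, and $\beta_j\leq\delta$. For such $j$, we apply Lemma~\ref{L:mirror} to $\rho a,\rho b,\rho h$ and get
\[
\E_{(a,b)\sim\nu_j}\E_{h\in[H]}\,\tilde y_{a+h}\tilde y_{b-h}\geq1-2\delta.
\]
All coordinates used here lie in $[-H,L+H]$. With probability at least $1-3\delta$ this interval is not cut, and conditionally on this, $x$ has the law of $\tilde y$ on it. This proves (c) and completes the proof of Proposition~\ref{P:key}.

\subsection{Step 5} (The sequences and proof of Theorem~\ref{T:main}(i))
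Let $\mu_0$ be the uniform Bernoulli measure. For $k=1,2,\ldots$ we apply Proposition~\ref{P:key} to $\mu_{k-1}$, with $H=2^k$, $\varepsilon=2^{-k}$, and $W=W_k$. We choose $W_k\geq k$ so large that the events in (c) from all earlier stages depend only on coordinates in an interval of length $W_k$. The proposition supplies $J_k,C_k$. We then take $j_0=j_k$ large enough, greater than all indices used earlier, and with $j_k\geq\max(C_k,2^k)$. Let $\mu_k$ be the resulting measure.

For each $j\geq0$ not used at any stage, let $S_j:=[2^j]^2$. Let $H_j:=2^k$ for $j_k\leq j<j_{k+1}$ and $H_j:=1$ for $j<j_1$. Then $H_j\to\infty$, $H_j\leq j+1$, and $H_j$ divides $2^j$. For every $j$, the difference in (b) is at most $j^32^{-j/2}$.

For each $j$ there are points $P_{j,i}\in S_j$, $i\in[2^j/H_j]$, such that
\begin{equation}\label{E:sample}
\Big|\sum_{i=1}^m\big(e(P_{j,i}\cdot t)-\E_{P\in S_j}\,e(P\cdot t)\big)\Big|=O\big((j+1)^{1/2}2^{j/2}\big)
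\end{equation}
for all $m\leq2^j/H_j$ and $t\in\T^2$. Indeed, choose the points independently and uniformly. The sum has Lipschitz constant $O(4^j)$ in $t$, so it suffices to consider a grid of $16^j$ values of $t$. Hoeffding's inequality and a union bound give \eqref{E:sample} with positive probability.

Every $n\in\N$ is uniquely of the form $2^j+(i-1)H_j+h-1$ with $j\geq0$, $i\in[2^j/H_j]$, and $h\in[H_j]$. We define
\[
(a_1(n),a_2(n)):=P_{j,i}+(h,-h).
\]
Clearly $|a_1(n)|,|a_2(n)|\leq2n$. We call the terms with given $j,i$ a \emph{run}.

Consider the sum of $e(a_1(n)t_1+a_2(n)t_2)$ over an initial segment of $[2^j,2^{j+1})$. An incomplete last run contributes $O(H_j)$. In the complete runs, \eqref{E:sample} and (b) allow us to replace each $e(P_{j,i}\cdot t)$ by $\kappa_{2^j}(t_1)\kappa_{2^j}(t_2)$, at a total cost of $O((j+1)^32^{j/2})$. Since $|\kappa_M(\theta)(e(\pm h\theta)-1)|\leq2h/M$, deleting the factors $e(h(t_1-t_2))$ then costs $O(H_j)$. Summing over $j\leq\log_2N$ proves (i).

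\subsection{Step 6} (Proof of Theorem~\ref{T:main}(ii) and (iii))
Consider any ergodic system and functions $f,g$ bounded by $1$. Let $\psi_h:=T^hf\cdot T^{-h}g$. For all $H,K\in\N$, van der Corput's inequality gives
\[
\norm{\E_{h\in[H]}\psi_h}_2\leq\big(\E_{k,k'\in[K]}|\E_{h\in[H]}\langle\psi_{h+k},\psi_{h+k'}\rangle|\big)^{1/2}+2K/H.
\]
Composing with $T^h$ in the inner product, we see that
\[
|\E_{h\in[H]}\langle\psi_{h+k},\psi_{h+k'}\rangle|\leq\big\Vert\E_{h\in[H]}\,T^{2h}(T^kf\cdot T^{k'}\overline f)\big\Vert_2.
\]
This bound does not involve $g$ and is unchanged when $f$ is replaced by $T^af$. By ergodicity, the $T^2$-invariant functions are spanned by $1$ and at most one further function $\chi$, which takes values $\pm1$ and satisfies $T\chi=-\chi$. So the limit of the bound as $H\to\infty$ is at most
\[
|\langle T^{k-k'}f,f\rangle|+|\langle T^{k-k'}f,\chi f\rangle|,
\]
where the second term is omitted if there is no such $\chi$. If $f$ is orthogonal to all eigenfunctions, the average of this expression over $k,k'\in[K]$ tends to $0$ as $K\to\infty$. In that case
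\[
\lim_{H\to\infty}\sup_{a,b\in\Z}\big\Vert\E_{h\in[H]}\,T^{a+h}f\cdot T^{b-h}g\big\Vert_2=0.
\]
By symmetry, the same holds if $g$ is orthogonal to all eigenfunctions. Splitting $[N]$ into runs, we get $\E_{n\in[N]}T^{a_1(n)}f\cdot T^{a_2(n)}g\to0$ in $L^2$ in both cases. By linearity and approximation, it remains to prove (ii) when $f,g$ are eigenfunctions. This follows from (i), which shows that $a_1,a_2$ are good for equidistribution.

For (iii) we may assume that $f\geq0$ and $1<p\leq2$. Consider the operators
\[
\mathcal A_N:=\E_{n\in[N]}\,T_1^{a_1(n)}T_2^{a_2(n)},\qquad\mathcal B_N:=\E_{n\in[N]}\E_{a,b\in[n^*]}\,T_1^aT_2^b.
\]
By Wiener's ergodic theorem, $\mathcal B_Nf$ has the asserted limit almost everywhere. By (i) and the spectral theorem, $\mathcal A_N-\mathcal B_N$ has norm $O(N^{-1/2}\log^3N)$ on $L^2$. Its norm on $L^1$ is at most $2$, so its norm on $L^p$ is $O(N^{-c})$ for some $c=c(p)>0$. Hence, for each $\lambda>1$, the functions $\mathcal A_Nf$ have the asserted limit almost everywhere along $N=\lfloor\lambda^k\rfloor$. Since $N\mathcal A_Nf$ is non-decreasing in $N$, letting $\lambda\to1$ along a sequence gives (iii).

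\subsection{Step 7} (Proof of Theorem~\ref{T:main}(iv))
By (a), for every $W$ the laws $\mu_k^{W,n}$ converge as $k\to\infty$, uniformly in $n$. So $\mu_k$ converges weakly to a $T$-invariant measure $\mu$, and $\mu$ is mixing because every $\mu_k$ is. The function $f(x):=x_0$ has integral $0$.

Let $\Omega_k$ be the event in (c) at stage $k$, with $\nu_j$ the empirical distribution of the points $P_{j,i}$. Then $\mu_k(\Omega_k)\geq1-2^{-k}$. For $l>k$, the choice of $W_l$ gives $|\mu_l(\Omega_k)-\mu_{l-1}(\Omega_k)|\leq2^{-l}$. Hence $\mu(\Omega_k)\geq1-2^{1-k}$, and almost every $x$ lies in all but finitely many $\Omega_k$. For such $x$,
\[
\limsup_{j\to\infty}\,\E_{2^j\leq n<2^{j+1}}\,f(T^{a_1(n)}x)\,f(T^{a_2(n)}x)=1.
\]
Thus, almost everywhere, the averages over $[N]$ do not tend to $0$. By (ii), a subsequence of them tends to $0$ almost everywhere. So they diverge almost everywhere, and the proof of Theorem~\ref{T:main} is complete.

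\section{The pointwise criterion}

\subsection{Goal}
Throughout this section the hypotheses of Theorem~\ref{T:criterion} are in force. We aim at the following estimate.

\begin{proposition}\label{P:coboundary}
Let $m\in[\ell]$ and $A>0$. For every system and all $f_1,\ldots,f_{m-1},g$ bounded by $1$,
\[
\Big\Vert\E_{n\in[N]}\prod_{i<m}T^{a_i(n)}f_i\cdot T^{a_m(n)}(Tg-g)\Big\Vert_1=O_A\big((\log N)^{-A}\big).
\]
\end{proposition}

We write $U\gtrapprox V$, or $V\lessapprox U$, if $U\geq(\log N)^{-O(1)}V$. All statements are for large $N$. The exponent in a conclusion, and the threshold for $N$, depend only on the sequences, the scales, and the exponent in the hypothesis. Functions named $f_i$ or $g$ are bounded by $1$.

For $m=0,\ldots,\ell-1$ we prove the following property by induction.

\smallskip
$(P_m)$ \emph{Let $f_0,\ldots,f_m$ be functions on any finite cyclic group $\Z/M\Z$. If the expression \eqref{E:Lambda}, with $x$ averaged over this group, has modulus $\gtrapprox1$, then $\norm{t_i}\lessapprox1/M_i$ for all $i>m$.}
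\smallskip

Property $(P_0)$ is the equidistribution hypothesis.

\subsection{Step 1} (Localization and dual functions)
Fix $m\in[\ell]$. Let $I$ be an interval of $\lfloor M_m/4\rfloor$ integers. Choose an interval $I'$ of $M_m$ integers that contains every integer within distance $M_m/4+1$ of $I$. For $f\colon\Z\to\C$, let $\tilde f$ be the $M_m$-periodic function that agrees with $f$ on $I'$. Then for all $f_1,\ldots,f_m$ on $\Z$ and all $t$, there is $f_0$ on $G_m$ with
\begin{equation}\label{E:local}
\E_{x\in I}\Big|\E_{n\in[N]}\prod_{i=1}^mf_i(x+a_i(n))\cdot e\Big(\sum_{i>m}a_i(n)t_i\Big)\Big|\leq8\,\Lambda_m(f_0,\tilde f_1,\ldots,\tilde f_m;t).
\end{equation}
Indeed, let $f_0$ be the conjugate of the phase of the inner average on $I$, and $0$ elsewhere. If $f_m=\partial g$, where $\partial g(x):=(g(x+1)-g(x))/2$, then \eqref{E:local} also holds with $\partial\tilde g$ in place of $\tilde f_m$.

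Let $G:=G_m$ and $a_0:=0$. A \emph{dual function} is a function on $G$ of the form $D=\E_{n\in[N]}D_n$, where
\[
D_n(x):=e\Big(\sum_{i>m}a_i(n)t_i\Big)\prod_{i=0}^{m-1}f_i(x+a_i(n)-a_m(n)).
\]
It satisfies $\Lambda_m(f_0,\ldots,f_m;t)=\E_{x\in G}D(x)f_m(x)$. For $\theta\in\widehat G:=(M_m^{-1}\Z)/\Z$, write $\widehat F(\theta):=\E_{x\in G}F(x)e(\theta x)$. After substituting $x+a_m(n)$ for $x$, we see that $\widehat D(\theta)$ is an expression of the type in $(P_{m-1})$, with $t_m=\theta$. So $(P_{m-1})$ gives
\begin{equation}\label{E:major}
|\widehat D(\theta)|\gtrapprox1\implies\norm\theta\lessapprox1/M_m\ \text{ and }\ \norm{t_i}\lessapprox1/M_i\ \text{ for }i>m.
\end{equation}

\subsection{Step 2} (Degree lowering)
For $h^0,h^1\in G^r$ and $\epsilon\in\{0,1\}^r$, let $h^\epsilon:=(h_1^{\epsilon_1},\ldots,h_r^{\epsilon_r})$. If $\psi_1,\ldots,\psi_r$ are bounded by $1$ and $\psi_j$ does not depend on $h_j$, then $r$ applications of the Cauchy--Schwarz inequality give
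\begin{equation}\label{E:box}
\Big|\E_{h\in G^r}\,\Phi(h)\prod_{j=1}^r\psi_j(h)\Big|^{2^r}\leq\E_{h^0,h^1\in G^r}\prod_\epsilon\CC^{|\epsilon|}\Phi(h^\epsilon).
\end{equation}

\begin{lemma}\label{L:lower}
Assume $(P_{m-1})$. Let $F$ be the average of two dual functions. If $\norm F_{U^s(G)}\gtrapprox1$, then $|\widehat F(\theta)|\gtrapprox1$ for some $\theta\in\widehat G$.
\end{lemma}

\begin{proof}
Every $\Psi$ bounded by $1$ satisfies $\norm\Psi_{U^2}^4\leq\max|\widehat\Psi|^2$. So it suffices to show, for $1\leq r\leq s-2$, that $\norm F_{U^{r+2}}\gtrapprox1$ implies $\norm F_{U^{r+1}}\gtrapprox1$.

We have $\norm F_{U^{r+2}}^{2^{r+2}}=\E_{h\in G^r}\norm{\Delta_hF}_{U^2}^4$. Hence there are $\mathcal H\subset G^r$ of density $\gtrapprox1$ and $\phi\colon G^r\to\widehat G$ such that
\begin{equation}\label{E:H}
|\widehat{\Delta_hF}(\phi(h))|\gtrapprox1,\qquad h\in\mathcal H.
\end{equation}
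For suitable $c(h)$ with $|c|={\bf 1}_{\mathcal H}$, we get
\[
\E_{x\in G}\E_{h\in G^r}\,c(h)\,\Delta_hF(x)\,e(\phi(h)x)\gtrapprox1.
\]
Write $F=\E_\omega F_\omega$, where $F_\omega$ runs through the $2N$ functions $D_n$ belonging to the two dual functions. In $\Delta_hF(x)$, expand only the factor $\CC^rF(x+|h|)$. For fixed $x$, every other factor is independent of some $h_j$. We apply \eqref{E:box} for each $x,\omega$, use H\"older's inequality, and translate $x$ by $-|h^0|$. This gives
\[
\E_{h^0,h^1\in G^r}\,{\bf 1}_{\mathcal H}(h^0)\,\big|\E_{x\in G}\E_\omega\,\CC^r\Delta_{h^1-h^0}F_\omega(x)\cdot e(\beta(h^0,h^1)x)\big|\gtrapprox1,
\]
where $\beta(h^0,h^1):=\sum_\epsilon(-1)^{|\epsilon|}\phi(h^\epsilon)$.

The function $\E_\omega\,\CC^r\Delta_{h^1-h^0}F_\omega$ is again the average of two dual functions, now with $t=0$. By \eqref{E:major}, a proportion $\gtrapprox1$ of all pairs satisfy $h^0\in\mathcal H$ and $\norm{\beta(h^0,h^1)}\lessapprox1/M_m$. Only $\lessapprox1$ elements of $\widehat G$ are this close to $0$. So we can fix $h^1$ and $\beta_0$ such that $\beta(h^0,h^1)=\beta_0$ for all $h^0$ in a subset of $\mathcal H$ of density $\gtrapprox1$. On this subset, $\phi$ agrees with
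\[
\phi'(h^0):=\beta_0-\sum_{\epsilon\neq0}(-1)^{|\epsilon|}\phi(h^\epsilon),
\]
and each term on the right is independent of some coordinate of $h^0$. By \eqref{E:H} and positivity,
\[
1\lessapprox\E_{h\in G^r}|\widehat{\Delta_hF}(\phi'(h))|^2=\E_{x\in G}\E_{(h,k)\in G^{r+1}}\,\Delta_{(h,k)}F(x)\,e(-\phi'(h)k).
\]
For each $x$, apply \eqref{E:box} in $r+1$ variables to $\Phi(h,k):=\CC^{r+1}F(x+|h|+k)$. It shows that the last expression is at most $\norm F_{U^{r+1}}$.
\end{proof}

\subsection{Step 3} (Proof of Proposition~\ref{P:coboundary})
We first deduce $(P_m)$ from $(P_{m-1})$. An average over a period is an average of averages over intervals of length $\lfloor M_m/4\rfloor$. So by \eqref{E:local} we may assume that the group is $G_m$. If $|\Lambda_m(f_0,\ldots,f_m;t)|\gtrapprox1$, then the corresponding dual function satisfies
\[
\Lambda_m(f_0,\ldots,f_{m-1},\overline D;t)=\E_{x\in G}|D(x)|^2\gtrapprox1.
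\]
The seminorm hypothesis gives $\norm D_{U^s}\gtrapprox1$. Lemma~\ref{L:lower} and \eqref{E:major} now give $(P_m)$. Thus Lemma~\ref{L:lower} and \eqref{E:major} are available for every $m\in[\ell]$.

Next, we claim that for every $A$ and all large $N$,
\begin{equation}\label{E:finite}
|\Lambda_m(f_0,\ldots,f_{m-1},\partial g;0)|\leq(\log N)^{-A}
\end{equation}
for all choices of the functions. Suppose that this fails for some large $N$. Let $D$ be the corresponding dual function and $F(x):=(D(x-1)-D(x))/2$, which is the average of two dual functions. Since $\E_xD(x)\partial g(x)=\E_xF(x)g(x)$, we get
\[
\Lambda_m(f_0,\ldots,f_{m-1},\partial\overline F;0)=\E_{x\in G}|F(x)|^2\gtrapprox1.
\]
Hence $\norm F_{U^s}\geq\Vert\partial\overline F\Vert_{U^s}\gtrapprox1$. By Lemma~\ref{L:lower}, there is $\theta$ with
\[
\tfrac12\,|e(\theta)-1|\,|\widehat D(\theta)|=|\widehat F(\theta)|\gtrapprox1.
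\]
This implies $\norm\theta\gtrapprox1$ and, by \eqref{E:major}, $\norm\theta\lessapprox1/M_m$. These bounds are incompatible for large $N$, since $M_m$ grows faster than every power of $\log N$. This proves \eqref{E:finite}.

Finally, given a system and $\omega\in X$, apply \eqref{E:local} and \eqref{E:finite} to the functions $x\mapsto f_i(T^x\omega)$ and $x\mapsto g(T^x\omega)$ on $\Z$. Integrating over $\omega$ and using the invariance of $\mu$ proves Proposition~\ref{P:coboundary}.

\subsection{Step 4} (Proof of Theorem~\ref{T:criterion})
The passage from a rate for coboundaries to pointwise convergence is classical. It is used for flows in \cite{CDKR}, and a general form of the approximation step appears in \cite{BS}.

Clearly (i) implies (ii). Assume (ii). We show by induction on $m$ that $a_1,\ldots,a_m$ are pointwise jointly ergodic, the case $m=0$ being empty. Let $f_1,\ldots,f_m$ be bounded by $1$ and $\varepsilon>0$. The difference between $f_m$ and any of its ergodic averages is the coboundary of a bounded function. So by the mean ergodic theorem,
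\[
f_m=\int f_m\,d\mu+(T\psi-\psi)+\varphi
\]
for some $\psi,\varphi\in L^\infty(\mu)$ with $\norm\varphi_1\leq\varepsilon$.

By the induction hypothesis, the contribution of the first term tends to $\prod_{i\leq m}\int f_i\,d\mu$ almost everywhere. By Proposition~\ref{P:coboundary} with $A=2$, the contribution of the second has summable $L^1$ norms along $N=\lfloor\lambda^k\rfloor$ for each $\lambda>1$. It therefore tends to $0$ almost everywhere along these sequences, and hence along all $N$, as the functions are bounded. The contribution of the third term is bounded by $\E_{n\in[N]}T^{a_m(n)}|\varphi|$, which tends almost everywhere to $\norm\varphi_1\leq\varepsilon$ by (ii). Letting $\varepsilon\to0$ along a sequence completes the proof.

\section{Nilsystems}

\begin{proof}[Proof of Proposition~\ref{P:nil}]
Let $\alpha$ be irrational and $T(x,y):=(x+\alpha,y+2x+\alpha)$ on $\T^2$. This is an ergodic $2$-step nilsystem, and $f(x,y):=e(y)$ satisfies $f(T^m(x,y))=e(y+2mx+m^2\alpha)$. Let
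\[
B(M,\theta):=\{m\in[M]\colon\norm{m^2\alpha+m\theta}\leq1/12\}.
\]
By Weyl's inequality, $\sup_\beta|\E_{m\in[M]}e(km^2\alpha+m\beta)|\to0$ for each integer $k\neq0$. Approximating the indicator of an arc from above and below by trigonometric polynomials, we get
\begin{equation}\label{E:Bohr}
\E_{m\in[M]}\,{\bf 1}_{B(M,\theta)}(m)\,e(mt)=\tfrac16\,\kappa_M(t)+o(1)
\end{equation}
as $M\to\infty$, uniformly in $\theta$ and $t$. In particular, $|B(M,\theta)|\geq M/7$ for all $\theta$ and all $M\geq M_0$.

List the sets $B(M,i/(12M))$, where $M\geq M_0$ and $i\in[12M]$, as $B_1,B_2,\ldots$, with $M$ non-decreasing. The sequence $a$ runs $r_1$ times through $B_1$, then $r_2$ times through $B_2$, and so on, where
\[
r_k\geq k\Big(|B_{k+1}|+\sum_{l<k}r_l|B_l|\Big).
\]
An incomplete passage through a set contributes $o(1)$ to the Ces\`aro averages. So \eqref{E:Bohr} shows that $a$ is good for equidistribution.

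Given $(x,y)$ and $M\geq M_0$, choose $i$ with $\norm{2x-i/(12M)}\leq1/(12M)$. On the corresponding set $B_k$ we have $\norm{m^2\alpha+2mx}\leq1/6$, so
\[
|\E_{m\in B_k}\,f(T^m(x,y))|\geq\cos(\pi/3)=1/2.
\]
At the end of the last passage through $B_k$, the Ces\`aro average along $a$ differs from this average by $O(1/k)$. Letting $M\to\infty$ completes the proof.
\end{proof}

\end{document}
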